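\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\bar}{\overline}
\newcommand{\de}{\partial}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Coder}{\operatorname{Coder}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}

\begin{document}

\title{On Manetti's formality criterion for DG-Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Manetti, the formality of a DG-Lie algebra is equivalent to the degeneration at $E_2$ of its Chevalley--Eilenberg spectral sequence, and also to the survival of its Euler class. We give a short proof, valid for all $L_\infty$-algebras, which uses neither minimal models nor gauge transformations.
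\end{abstract}

\maketitle

\section{Introduction}

Formality became a tool in geometry with the theorem of Deligne, Griffiths, Morgan and Sullivan on compact K\"ahler manifolds \cite{DGMS}. Its version for differential graded Lie algebras underlies the quadraticity theorem of Goldman and Millson \cite{GM} and Kontsevich's quantization of Poisson manifolds \cite{K}. Here a DG-Lie algebra $L$ is called formal when a zigzag of quasi-isomorphisms of DG-Lie algebras joins it to one with zero differential.

Manetti \cite[Theorem 3.3]{Ma} showed that, in characteristic $0$, this property can be read from the spectral sequence $(E_r,d_r)$ of the Chevalley--Eilenberg complex $CE(L,L)$. It holds exactly when $d_r=0$ for all $r\ge 2$, and it is enough to test these differentials on the class $e$ of the Euler derivation of $H^*(L)$. His proof transports the spectral sequence and the class $e$ to a minimal $L_\infty$ model. There he identifies the first possibly nonzero $d_r(e)$ with the first higher bracket, removes this bracket by a gauge transformation, and composes the infinitely many transformations so obtained. The later proofs known to us, by Melani and Rubi\'o for operads \cite{MR} and by Emprin for properads \cite{E2}, also work on a minimal model, and go through the Kaledin class \cite{Ka,Lu,E1}. Mladenov \cite{Ml} interprets that class as the obstruction to lifting $e$ to a cocycle of the completed Rees complex.

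The aim of this note is to show that neither the minimal model nor the removal of higher brackets is needed. The difficult implication is proved on the given algebra, in three steps.
\begin{enumerate}
\item The Leibniz rule gives $(r-1)\,d_r=[d_r(e),-]$. So if $e$ survives, the whole spectral sequence degenerates.
\item Degeneration allows us to lift $e$ to a cocycle $\theta$. This is a general fact about complete filtered complexes.
\item We tensor $L$ with the forms $\K[t,t^{-1},dt]$, twist by the flat connection $-\frac{dt}{t}\theta$, and truncate the part of weight $w$ in $t$ at degree $w$. The result maps to $L$ and to $H^*(L)$ by strict quasi-isomorphisms, both obtained by setting $t=1$.
\end{enumerate}
The only limit taken is the sum of a series of cochains in the second step. Apart from the K\"unneth formula, the only theorem quoted is that Quillen's bar--cobar construction is a resolution. It serves to pass from $L_\infty$-algebras back to DG-Lie algebras, a passage that is also needed, and quoted, in \cite{Ma}.

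Several of the ideas are borrowed. That a lift of the Euler derivation forces formality is, for $A_\infty$-algebras, a criterion of Seidel \cite[Section 2]{AS}; it is the infinitesimal form of Sullivan's criterion on grading automorphisms \cite[Section 12]{Su}. Truncating each weight separately is the classical way to deduce formality from purity, see \cite{De,Pe,CH}, and the first step is a weight argument of a familiar kind, based on a commutator formula found in \cite[Section 6]{Ma}. What we have not found in the literature is this route to Manetti's theorem, and the construction of the third step. In it the usual eigenspaces are replaced by mapping cones, so that $\theta$ need not be strict, locally finite, or put in normal form.

Section~\ref{sec.CE} fixes the notation and Section~\ref{sec.main} states the results. The first two steps are carried out in Section~\ref{sec.degeneration} and the third in Section~\ref{sec.Linfinity}. Section~\ref{sec.DGLA} returns to DG-Lie algebras.

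\bigskip
\section{The Chevalley--Eilenberg spectral sequence and its bracket}
\label{sec.CE}

We work over a field $\K$ of characteristic $0$. Vector spaces are $\Z$-graded, with no boundedness or finiteness assumption, differentials have degree $+1$, and $\bar{v}$ is the degree of $v$. Everything in this section is standard.

Let $S^c(V)=\bigoplus_{p\ge0}V^{\odot p}$ be the symmetric coalgebra on a graded vector space $V$. Composition with the projection onto $V$ identifies its graded Lie algebra of coderivations with
\[ C(V)=\prod_{p\ge 0}\Hom^*_{\K}(V^{\odot p},V).\]
We write $\alpha_p$ for the component of arity $p$ of $\alpha\in C(V)$, and we say that a map $V^{\odot p}\to V$ of degree $m$ has \emph{bidegree} $(p,m-p+1)$. The subspaces $F^p=\{\alpha\mid \alpha_i=0\text{ for }i<p\}$ form a complete filtration, with $F^0=C(V)$ and $[F^p,F^s]\subset F^{p+s-1}$.

An \emph{$L_\infty[1]$-algebra} is a pair $(V,Q)$, where $Q\in F^1$ has degree $1$ and $[Q,Q]=0$. We denote by $H=H^*(V)$ the cohomology of $(V,Q_1)$ and by $b\colon H^{\odot 2}\to H$ the map induced by $Q_2$. An $L_\infty$-morphism $f\colon (V,Q)\to (U,P)$ is a morphism of coaugmented coalgebras $S^c(V)\to S^c(U)$ with $fQ=Pf$; it is determined by its components $f_n\colon V^{\odot n}\to U$. It is \emph{strict} if $f_n=0$ for $n\ge 2$, and a \emph{weak equivalence} if $f_1$ is a quasi-isomorphism. We call $(V,Q)$ \emph{formal} if a zigzag of weak equivalences joins it to some $(U,P)$ with $P=P_2$.

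The \emph{Chevalley--Eilenberg complex} of $(V,Q)$ is $C(V)$ with differential $d=[Q,-]$. Its spectral sequence is
\begin{equation}\label{equ.pages}
Z^p_r=F^p\cap d^{-1}(F^{p+r}),\qquad E^p_r=\frac{Z^p_r}{Z^{p+1}_{r-1}+dZ^{p-r+1}_{r-1}},\qquad d_r\colon E_r^{p,q}\to E_r^{p+r,q-r+1},
\end{equation}
where $E^{p,q}_r$ is the part of $E^p_r$ represented by coderivations of degree $p+q-1$.

By d\'ecalage, DG-Lie structures on $L$ correspond to $L_\infty[1]$ structures $Q=Q_1+Q_2$ on $V=L[1]$, where $V^i=L^{i+1}$, and DG-Lie morphisms correspond to strict morphisms. The maps of bidegree $(p,q)$ become the elements of $\Hom^q_{\K}(L^{\wedge p},L)$, and $C(V)$ becomes, up to a shift, the usual filtered complex $CE(L,L)$. Thus \eqref{equ.pages} is the spectral sequence $E(L,L)^{p,q}_r$ of \cite{Ma}. We keep this indexing for all $L_\infty[1]$-algebras, for which \cite{Ma} lowers $q$ by one.

As for every filtered DG-Lie algebra, the bracket passes to the pages. Indeed, the Leibniz rule gives $[Z^p_r,Z^s_r]\subset Z_r^{p+s-1}$, $[Z^{p+1}_{r-1},Z^s_r]\subset Z_{r-1}^{p+s}$, and
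\[ [dy,z]=d[y,z]\pm[y,dz]\in dZ^{p+s-r}_{r-1}+Z^{p+s}_{r-1}\qquad\text{for } y\in Z^{p-r+1}_{r-1},\ z\in Z^s_r .\]
So $(E_r,d_r)$ is a DG-Lie algebra, whose cohomology Lie algebra is $E_{r+1}$. We have $d_0=[Q_1,-]$, and the K\"unneth formula gives
\[ E_1^p=\Hom^*_{\K}(H^{\odot p},H),\qquad d_1=[b,-].\]
This identification sends a multilinear chain map to the map it induces in cohomology. Hence it respects compositions, and the bracket of $E_1$ is that of $C(H)$.

\begin{definition}
The \emph{Euler derivation} is the element $e\in E_1^{1,0}$ given by $e(v)=(\bar{v}+1)v$ for $v\in H$. When $V=L[1]$, it is multiplication by $i$ on $H^i(L)$.
\end{definition}

If $x\colon H^{\odot p}\to H$ has degree $m$, then $[e,x](v_1,\ldots,v_p)$ is $x(v_1,\ldots,v_p)$ multiplied by $(m+\sum\bar{v_i}+1)-\sum(\bar{v_i}+1)=m-p+1$. That is,
\begin{equation}\label{equ.euler}
[e,x]=qx\qquad\text{for } x\in E_1^{p,q}.
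\end{equation}
Since $b$ has bidegree $(2,0)$, we get $d_1(e)=-[e,b]=0$. The class of $e$ in $E_2^{1,0}$ is the \emph{Euler class}. We use the letter $e$ on every page to which this class survives.

\bigskip
\section{Statement of the results}
\label{sec.main}

The first statement is \cite[Theorem 3.3]{Ma}.

\begin{theorem}[Manetti's formality criterion]\label{thm.DGLA}
For a DG-Lie algebra $L$, the following are equivalent:
\begin{enumerate}
\item $L$ is formal;
\item $d_r=0$ for all $r\ge 2$ in the Chevalley--Eilenberg spectral sequence of $L$;
\item $d_r(e)=0$ for all $r\ge 2$.
\end{enumerate}
When they hold, there are quasi-isomorphisms of DG-Lie algebras $L\leftarrow N\to H^*(L)$.
\end{theorem}

We deduce it from its $L_\infty[1]$ version \cite[Corollary 6.6]{Ma}, to which we add a fourth condition.

\begin{theorem}\label{thm.Linfinity}
For an $L_\infty[1]$-algebra $(V,Q)$, the following are equivalent:
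\begin{enumerate}
\item $(V,Q)$ is formal;
\item $d_r=0$ for all $r\ge 2$;
\item $d_r(e)=0$ for all $r\ge 2$;
\item there is $\theta\in F^1$ of degree $0$ such that $[Q,\theta]=0$ and the chain map $\theta_1$ induces $e$ on $H$.
\end{enumerate}
\end{theorem}

We call such a $\theta$ an \emph{Euler cocycle}. The formulation for minimal algebras \cite[Theorem 6.3]{Ma} is recovered in Corollary~\ref{cor.minimal}, which is not used in the proof of either theorem.

\bigskip
\section{Degeneration and Euler cocycles}
\label{sec.degeneration}

Fix an $L_\infty[1]$-algebra $(V,Q)$. We begin with the easy implication, for which the argument is that of \cite{Ma}.

\begin{lemma}\label{lem.easy}
If $(V,Q)$ is formal, then $d_r=0$ for all $r\ge2$.
\end{lemma}

\begin{proof}
If $Q=Q_2$, then $d$ raises arity by exactly one. For $r\ge 2$, every $x\in Z^p_r$ then has the same class as its component $x_p$, which is a cocycle; so $d_r=0$.

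It remains to see that a weak equivalence $f\colon (V,Q)\to(U,P)$ identifies the two spectral sequences from $E_1$ on. The coderivations $S^c(V)\to S^c(U)$ along $f$ form a complex $C_f\cong\prod_p\Hom^*_{\K}(V^{\odot p},U)$, filtered by arity, with differential $\alpha\mapsto P\alpha-(-1)^{\bar{\alpha}}\alpha Q$. Composition with $f$ gives filtered chain maps $C(V)\to C_f\leftarrow C(U)$. On $E_0$ they are composition with $f_1$ and with $f_1^{\odot p}$. By the K\"unneth formula they are isomorphisms on $E_1$, and hence on all later pages.
\end{proof}

\begin{lemma}\label{lem.leibniz}
Let $r\ge 2$, and assume that $d_s(e)=0$ for $2\le s<r$. Then
\[ (r-1)\,d_r(x)=[d_r(e),x]\qquad\text{for all }x\in E_r .\]
\end{lemma}

\begin{proof}
Formula \eqref{equ.euler} passes from each page to the next as long as $e$ survives, so it holds on $E_r$. For $x\in E_r^{p,q}$ we get
\[ q\,d_r(x)=d_r[e,x]=[d_r(e),x]+[e,d_r(x)]=[d_r(e),x]+(q-r+1)\,d_r(x).\qedhere\]
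\end{proof}

\begin{lemma}\label{lem.lift}
If $d_r=0$ for all $r\ge 2$, then there is an Euler cocycle.
\end{lemma}

\begin{proof}
For $p\le n-2$, the vanishing of $d_{n-p}$ on $E^p_{n-p}$ gives, by \eqref{equ.pages},
\[ (dF^p)\cap F^n\subset \big((dF^{p+1})\cap F^n\big)+F^{n+1}.\]
Applying this for $p=0,\ldots,n-2$ in turn, we obtain
\begin{equation}\label{equ.strict}
(dF^0)\cap F^n\subset dF^{n-1}+F^{n+1}.
\end{equation}
Since $d_1(e)=0$, the element $e\in E_1^{1,0}$ has a representative $x\in F^1$ of degree $0$ with $dx\in F^3$. By \eqref{equ.strict} we can choose, successively for $n\ge3$, elements $y^{(n)}\in F^{n-1}$ of degree $0$ such that $d(x-y^{(3)}-\cdots-y^{(n)})\in F^{n+1}$. The sum $\theta=x-\sum_{n\ge3}y^{(n)}$ is finite in each arity, and satisfies $d\theta=0$ and $\theta_1=x_1$.
\end{proof}

\bigskip
\section{The criterion for $L_\infty[1]$-algebras}
\label{sec.Linfinity}

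\begin{proposition}\label{prop.roof}
An Euler cocycle $\theta$ of $(V,Q)$ determines an $L_\infty[1]$-algebra $(N,R)$ and two strict weak equivalences
\[ (V,Q)\xleftarrow{\quad\pi\quad}(N,R)\xrightarrow{\quad\rho\quad}(H,b).\]
If $Q_n=\theta_n=0$ for all $n\ge 3$, then $R_n=0$ for all $n\ge 3$.
\end{proposition}

\begin{proof}
\emph{Twisting.} Let $A=\K[t,t^{-1}]\oplus\eta\,\K[t,t^{-1}]$ be the de Rham algebra of the punctured line. Here $t$ has degree $0$, the form $\eta=dt/t$ has degree $1$, and the differential is given by $\de(t^w)=w\eta t^w$ and $\de\eta=0$. Put $W=A\otimes V$, and extend the components of $Q$ and $\theta$ to $A$-multilinear maps on $W$, with the Koszul sign rule. Regard $\de\otimes\Id$ as an element $\de\in C(W)$ of arity one, and set
\[ R=\de+Q-\eta\theta\in C(W).\]
Since $\de$ is a derivation of $A$, we have $[\de,Q]=0$ and $[\de,\eta\theta]=(\de\eta)\theta=0$. Moreover $[Q,\eta\theta]=-\eta[Q,\theta]=0$. Finally $[\de,\de]=[Q,Q]=0$, and $[\eta\theta,\eta\theta]=0$ because $\eta^2=0$. Hence $[R,R]=0$, and the evaluation $t\mapsto 1$, $\eta\mapsto 0$ is a strict morphism $\pi\colon (W,R)\to (V,Q)$.

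\smallskip
\emph{Cohomology.} Write $W=\bigoplus_{w\in\Z}W_w$, where $W_w=t^wV\oplus\eta t^wV$ is the part of \emph{weight} $w$. The differential is
\[ R_1(t^wu+\eta t^wv)=t^wQ_1u+\eta t^w\big((w-\theta_1)u-Q_1v\big),\]
so $W_w$ is the shifted cone of $w-\theta_1\colon V\to V$. As $\theta_1$ acts on $H^i$ by $i+1$, its long exact sequence reads
\[ H^{i-1}\xrightarrow{\;w-i\;}H^{i-1}\longrightarrow H^i(W_w)\xrightarrow{\;\pi\;}H^i\xrightarrow{\;w-i-1\;}H^i .\]
For $i\le w-1$ the first arrow is invertible, and the last one is invertible if $i<w-1$ and zero if $i=w-1$. Therefore
\begin{equation}\label{equ.pure}
H^i(W_w)=0\quad\text{for } i<w-1,\qquad \pi\colon H^{w-1}(W_w)\xrightarrow{\;\simeq\;}H^{w-1}.
\end{equation}

\smallskip
\emph{Truncation.} Say that an element of weight $w$ and degree $i$ has \emph{defect} $w-1-i$. Let $N\subset W$ be spanned by the elements of positive defect and by the $R_1$-cocycles of defect zero. In other words, $N=\bigoplus_w\tau_{\le w-1}W_w$ is a sum of canonical truncations. It is a subcomplex, and $\pi\colon N\to V$ is a quasi-isomorphism by \eqref{equ.pure}. Define $\rho\colon N\to H$ to be zero in positive defect, and to send a cocycle $x$ of defect zero to the class of $\pi(x)$. Then $\rho R_1=0$. By \eqref{equ.pure} the cohomology of $N$ lies in defect zero, so $\rho$ and $\pi$ induce the same isomorphism in cohomology.

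It remains to consider $R_n$ for $n\ge 2$. It has degree $1$ and adds weights. So if $x_1,\ldots,x_n\in N$ have defects $k_1,\ldots,k_n\ge0$, then $R_n(x_1,\ldots,x_n)$ has defect
\[ k_1+\cdots+k_n+n-2 .\]
If $n\ge3$ or some $k_j>0$, this number is positive, so $R_n(x_1,\ldots,x_n)$ lies in $N$ and is killed by $\rho$; when $n=2$, we also have $b(\rho x_1,\rho x_2)=0$. Otherwise $n=2$ and $x_1,x_2$ are cocycles of defect zero. Then so is $R_2(x_1,x_2)$, and $\pi R_2(x_1,x_2)=Q_2(\pi x_1,\pi x_2)$ has class $b(\rho x_1,\rho x_2)$. Thus $N$ is closed under every $R_n$, and $\rho$ is a strict morphism to $(H,b)$.

The last assertion holds because $R_n=Q_n-\eta\theta_n$ for $n\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.Linfinity}]
The implication $(2\Rightarrow3)$ is trivial, and $(3\Rightarrow 2)$ follows from Lemma~\ref{lem.leibniz}. The implications $(1\Rightarrow 2)$, $(2\Rightarrow4)$ and $(4\Rightarrow 1)$ are Lemma~\ref{lem.easy}, Lemma~\ref{lem.lift} and Proposition~\ref{prop.roof}.
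\end{proof}

For a minimal algebra the zigzag can be replaced by an isomorphism. This follows from the uniqueness of minimal models, but also directly from Poincar\'e's classical linearization argument, applied to $\theta$; compare \cite[Section 2]{AS}.

\begin{corollary}\label{cor.minimal}
If $Q_1=0$, the conditions of Theorem~\ref{thm.Linfinity} hold if and only if there is an $L_\infty$-isomorphism $f\colon (V,Q_2)\to (V,Q)$.
\end{corollary}

\begin{proof}
Such an isomorphism gives condition (1). Conversely, let $\theta$ be an Euler cocycle; now $V=H$ and $\theta_1=e$. Define a coalgebra automorphism $f$ of $S^c(V)$ by
\[ f_1=\Id,\qquad (n-1)f_n=\sum_{j=2}^n\theta_jf^j_n\quad (n\ge2),\]
where the component $f^j_n\colon V^{\odot n}\to V^{\odot j}$ of $f$ depends only on $f_1,\ldots,f_{n-1}$ for $j\ge2$. By \eqref{equ.euler} we have $[e,f_n]=(1-n)f_n$, so the recursion says that $\theta f$ and $fe$ have the same projection onto $V$. Both are coderivations along $f$, hence they are equal. Thus $Q'=f^{-1}Qf$ commutes with $e$, and \eqref{equ.euler} gives $(2-n)Q'_n=0$ for all $n$. Therefore $Q'=Q'_2=Q_2$.
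\end{proof}

\bigskip
\section{The criterion for differential graded Lie algebras}
\label{sec.DGLA}

Let $L$ be a DG-Lie algebra and $(V,Q)$ its d\'ecalage. Theorem~\ref{thm.DGLA} follows from Theorem~\ref{thm.Linfinity} and the standard comparison between the DG-Lie and the $L_\infty$ notions of formality. We give instead a direct argument, which needs only the following part of that comparison.

Let $\bar{S}=\bigoplus_{p\ge1}V^{\odot p}$. Quillen's bar--cobar construction $M$ of $L$ is the free graded Lie algebra on $\bar{S}[-1]$. On generators, its differential is the sum of a linear term given by $Q$ and a quadratic term given by the reduced coproduct \cite[Appendix B]{Qu}. The generators $V[-1]=L$ form a subcomplex. The adjunction morphism of DG-Lie algebras $M\to L$ is the identity on this subcomplex, and \emph{it is a quasi-isomorphism for every DG-Lie algebra $L$ over a field of characteristic $0$} \cite[Proposition 3.3.2]{Hi}.

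\begin{proof}[Proof of Theorem~\ref{thm.DGLA}]
If $L$ is formal, so is $(V,Q)$. Hence Theorem~\ref{thm.Linfinity} gives $(1\Rightarrow2)$ and $(2\Leftrightarrow3)$.

Assume (2), and let $\theta$ be an Euler cocycle of $(V,Q)$. Since $\theta\in F^1$, it restricts to a coderivation of $\bar{S}$ for the reduced coproduct, commuting with $Q$. Let $D$ be the derivation of $M$ that acts as $\theta$ on the generators. It commutes with both terms of the differential on generators, and so it commutes with the differential of $M$. The inclusion $L\subset M$ is a quasi-isomorphism of complexes, and $D$ restricts to $\theta_1$ on $L$. Hence $D$ is an Euler cocycle of $M[1]$, concentrated in arity one.

Apply Proposition~\ref{prop.roof} to $M[1]$ and $D$. By its last assertion, we obtain a DG-Lie algebra $N$ and quasi-isomorphisms of DG-Lie algebras
\[ L\longleftarrow M\xleftarrow{\;\pi\;}N\xrightarrow{\;\rho\;}H^*(M)\cong H^*(L).\qedhere\]
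\end{proof}

\bigskip
\end{document}
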